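\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\title{Asymptotics of characters of symmetric groups\\ from the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term of irreducible characters of $S_n$ on permutations
with up to $cn$ non-trivial cycles of bounded length, for all Young diagrams
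with non-degenerate free cumulants. We also prove the approximate factorization
estimate for all diagrams, all permutations and cumulants of all orders.
Both questions were raised by Rattan and \'Sniady. The proofs rest on a zero-free
domain for Schur polynomials, obtained by majorizing the KP evolution of
their Cauchy-like data by a dispersionless equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The asymptotic formula
\begin{equation}\label{biane}
\chi^\lambda(\pi)\approx \prod_{k\geq 2}\Bigl(\frac{R_{k+1}}{n^k}\Bigr)^{m_k}
\end{equation}
was found by Biane in 1998 \cite{B98}. Here $\chi^\lambda$ is an irreducible
character of $S_n$ normalized by $\chi^\lambda(e)=1$, the permutation $\pi$ has
$m_k$ cycles of length $k$, and $R_k$ are the free cumulants of the Young diagram
$\lambda$. The permutation is fixed, while the diagram grows and stays
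{\it balanced}, which means that it has $O(\sqrt n)$ rows and columns.
A companion result is the {\it approximate factorization} \cite{B01,S06}:
joint cumulants of fixed permutations with disjoint supports satisfy
\begin{equation}\label{af}
{\sf k}_r(\pi_1,\ldots,\pi_r)=
O\Bigl(n^{-(|\pi_1|+\ldots+|\pi_r|)/2-(r-1)}\Bigr),
\end{equation}
where the length $|\pi|$ is the least number of transpositions with product $\pi$.

Rattan and \'Sniady \cite[Section 1.7.4]{RS} asked two questions about permutations
that grow with $n$. Does (\ref{af}) persist for lengths up to $\sqrt n$?
Do the formulas for the leading terms hold without assumptions on the lengths, and if
they do not (as these authors expected), what replaces them?

Since then there has been much progress on upper bounds. Following \cite{RS,FS,T25},
Teyssier \cite{T26} has recently proved the Moore-Russell conjecture
$|\chi^\lambda(\pi)|\leq (C/\sqrt n)^{|\pi|}$ for balanced diagrams.
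Such a bound leaves an exponential factor undetermined and gives no information
on the sign of the character or on its vanishing. The error estimates for
(\ref{biane}) given in \cite{FS} also contain a factor exponential in $|\pi|$.
We know of no earlier asymptotic formula for general balanced diagrams
in which the number of cycles grows as a power of $n$.

Our approach comes from the work of Natanzon and Zabrodin \cite{NZ} on formal
solutions of the KP hierarchy. They parametrize solutions by
{\it Cauchy-like data}, which record the effect of a single Miwa shift of the times.
They also observe that the hierarchy, written in terms of such shifts,
has the same form as its dispersionless limit.
We turn this formal similarity into an inequality. The generating function
of the values of $\chi^\lambda$ is a Schur polynomial and hence a tau-function.
A Miwa shift acts on it through an equation of first order in $\p_x$, and
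a sequence of shifts is majorized by a Hopf equation.
This gives a large domain where the tau-function has no zeros
(Theorem \ref{zerofree}), so that its logarithm, the $F$-function, is under control.

Let $H$ be the number of rows of $\lambda$ plus the number of its columns.
Our answer to the first question is the inequality
$$
|{\sf k}_r(\pi_1,\ldots,\pi_r)|\leq \Bigl(\frac{K}{n}\Bigr)^{r-1}
\Bigl(\frac{CH}{n}\Bigr)^{|\pi_1|+\ldots+|\pi_r|},
$$
where $K$ is the total size of the supports and $C$ is an absolute constant
(Theorem \ref{factor}). There are no restrictions on $\lambda$, on $r$
or on the lengths.

Our answer to the second question is Theorem \ref{main}, the main result of the paper.
It gives $\chi^\lambda(\pi)$ with relative error $O(n^{-1/2})$ for
permutations with up to $cn$ non-trivial cycles of bounded length.
The free cumulants in (\ref{biane}) are replaced by their images under
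the dispersionless KP flows, which we find in closed form (Theorem \ref{closed}).
It follows that in this whole range the character is non-zero and has the sign
predicted by (\ref{biane}). Formula (\ref{biane}) itself remains true
for $|\pi|=o(\sqrt n)$ and in general fails when $|\pi|$ is of order $\sqrt n$.

Theorem \ref{main} assumes that the free cumulants occurring in (\ref{biane}) have
their maximal order of magnitude $nH^{k-1}$. Some such assumption is needed
for the character to be non-zero, since self-conjugate characters vanish on
odd permutations. We do not obtain the leading term
for cycles of unbounded length or for more than $cn$ cycles.

The passage from a zero-free domain to a genus expansion has a precedent in the
theory of the Harish-Chandra-Itzykson-Zuber integral \cite{GGN,N20}.

\subsection{Preliminaries}

We fix the notation and state the known results used below.
For symmetric functions see \cite{Mac}.

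\paragraph{Young diagrams.}
A partition $\mu$ has size $|\mu|$ and $\ell(\mu)$ parts. If $m_k$ of them are equal to $k$,
we put $\aut(\mu)=\prod_k m_k!$ and $t_\mu=\prod_k t_k^{m_k}$.
Throughout the paper $\lambda$ is a non-empty diagram with column lengths
$\lambda'_1\geq\lambda_2'\geq\ldots$, and
$$
n=|\lambda|,\qquad H=\lambda_1+\lambda_1',\qquad\mbox{so that}\quad
2\sqrt n\leq H\leq n+1 .
$$
Let $a_0,\ldots,a_d$ be the contents (column minus row) of the boxes that can be added to
$\lambda$, and $b_1,\ldots,b_d$ the contents of the boxes that can be removed. Put
$$
\varphi(z)=\frac{(z-a_0)\ldots(z-a_d)}{(z-b_1)\ldots(z-b_d)}=z-\frac nz+\ldots
$$
The {\it free cumulants} of $\lambda$ are defined by the condition that
$z+\sum_{k\geq1}R_{k+1}z^{-k}$ is the compositional inverse of $\varphi$ \cite{B98}.

\paragraph{Characters and cumulants.}
Write $(n)_K=n(n-1)\ldots(n-K+1)$. For $|\mu|\leq n$ put
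$\Sigma_\mu=(n)_{|\mu|}\,\chi^\lambda(\pi)$, where $\pi$ has cycle type $\mu$
completed by fixed points. Joint cumulants of permutations with disjoint supports
are defined recursively by
$$
\chi^\lambda(\pi_1\ldots\pi_r)=\sum_{P}\prod_{B\in P}{\sf k}_{|B|}(\pi_i:\,i\in B),
$$
where $P$ runs over set partitions of $\{1,\ldots,r\}$.

\paragraph{Schur polynomials.}
Let $\bt=(t_1,t_2,\ldots)$ and $\p_k=\p/\p t_k$. The Schur polynomial is given by
the dual Jacobi-Trudi formula
\begin{equation}\label{JT}
s_\lambda(\bt)=\det_{1\leq i,j\leq\lambda_1}e_{\lambda'_i-i+j}(\bt),\qquad
\sum_{k\geq0}e_k(\bt)z^k=\exp\Bigl(\sum_{k\geq1}(-1)^{k-1}t_kz^k\Bigr).
\end{equation}
Only the $e_k$ with $k<H$ occur in the determinant. A {\it Miwa shift} is the addition
of $[y]=(y,\frac12y^2,\frac13y^3,\ldots)$ to $\bt$. The generating series shows that
\begin{equation}\label{eshift}
\p_1e_k=e_{k-1},\qquad e_k(\bt+[y])=(1+y\p_1)\,e_k(\bt).
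\end{equation}

\paragraph{The Stanley formula.}
For $\sigma_1,\sigma_2\in S_K$ let $N^\lambda(\sigma_1,\sigma_2)$ be the number of ways
to assign a column of $\lambda$ to each cycle of $\sigma_1$ and a row to each cycle
of $\sigma_2$ so that, whenever two cycles intersect, their column and row
meet in a box of $\lambda$. If $\pi\in S_K$ has cycle type $\mu$ and $K\leq n$, then
\cite[Theorem 2]{FS}
\begin{equation}\label{stanley}
\Sigma_\mu=\sum_{\sigma_1\sigma_2=\pi}(-1)^{|\sigma_1|}N^\lambda(\sigma_1,\sigma_2).
\end{equation}
If $\pi$ is a $K$-cycle, with $K$ arbitrary, the terms of the right hand side in which
$\sigma_1$ and $\sigma_2$ have $K+1$ cycles in total add up to $R_{K+1}$
\cite[Section 3.2]{FS}.

\section{The tau-function of a character}

\subsection{The Hirota equation and the Cauchy-like data}

By the Frobenius character formula,
\begin{equation}\label{tau}
\tau(x;\bt):=\frac{s_\lambda(x+t_1,t_2,t_3,\ldots)}{s_\lambda(1,0,0,\ldots)}
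=\sum_{|\mu|\leq n}\Sigma_\mu\,x^{n-|\mu|}\frac{t_\mu}{\aut(\mu)}\,.
\end{equation}
This is a monic polynomial of degree $n$ in $x$. Schur polynomials are tau-functions of
the KP hierarchy \cite{Sato}. Hence $\tau$ satisfies the Hirota equation in the form of the
differential Fay identity (see \cite[Section 2.1]{NZ}):
\begin{equation}\label{fay}
\frac{\tau(x;\bt+[y]+[y'])\,\tau(x;\bt)}{\tau(x;\bt+[y])\,\tau(x;\bt+[y'])}
=1+yy'\,\frac{u(y)-u(y')}{y-y'}\,,\qquad
u(y)=\p_x\log\frac{\tau(x;\bt+[y])}{\tau(x;\bt)}\,.
\end{equation}
The Cauchy-like data of \cite{NZ} are, up to normalization, the coefficients of
$\tau(x;[y])$ as a series in $y$. In our case they are produced by one operation
of first order for each column of $\lambda$.

\begin{proposition}\label{data}
Let $N=\lambda_1$. Then
$$
\frac{\tau(x;[y])}{\tau(x;{\bf 0})}=
\Bigl(1-y\p_x+\frac{y\lambda'_1}{x}\Bigr)\ldots
\Bigl(1-y\p_x+\frac{y\lambda'_N}{x}\Bigr)\cdot 1 .
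$$
\end{proposition}

\Proof Put $f_i=e_{\lambda_i'+N-i}(x,0,0,\ldots)$, a non-zero multiple of
$x^{\lambda'_i+N-i}$. By (\ref{JT}) and (\ref{eshift}), the left hand side is the
ratio of Wronskians
$$
\Wr\bigl((1+y\p_x)f_1,\ldots,(1+y\p_x)f_N\bigr)\big/\Wr(f_1,\ldots,f_N).
$$
Let ${\cal D}g=\Wr(f_1,\ldots,f_N,g)/\Wr(f_1,\ldots,f_N)$. This is the unique monic
operator of order $N$ annihilating all $f_i$. The identity
$$
\Wr(f_1,\ldots,f_N,e^{xz})=(-1)^Ne^{xz}\Wr\bigl((\p_x-z)f_1,\ldots,(\p_x-z)f_N\bigr)
$$
at $z=-1/y$ shows that our ratio equals $(-y)^Ne^{x/y}\,{\cal D}e^{-x/y}$.
It remains to note that
${\cal D}=(\p_x-\lambda_1'/x)\ldots(\p_x-\lambda_N'/x)$. Indeed, the last $N-i$ factors
turn $f_i$ into a multiple of $x^{\lambda_i'}$, and the $i$th factor annihilates it.
\QED

\subsection{Zeros of the tau-function}

We first take times which are sums of Miwa shifts, and apply Cauchy's method of
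majorants to (\ref{fay}).

\begin{theorem}\label{miwa}
For any $y_1,\ldots,y_M\in\CC$, all zeros of the polynomial
$x\mapsto\tau(x;[y_1]+\ldots+[y_M])$ satisfy
$$
|x|\leq 2\Bigl(\sqrt{\lambda_1'}+\sqrt{\lambda_1+M}\Bigr)^2\max_j|y_j| .
$$
\end{theorem}

\Proof The polynomial is homogeneous in $x,y_1,\ldots,y_M$, so we may assume that
$\max_j|y_j|=\frac12$. Put $N=\lambda_1$, $a=\lambda_1'$ and
$\bt^{(j)}=[y_1]+\ldots+[y_j]$.
We work in the ring ${\cal A}=\CC[y][[x^{-1}]]$. Define
$\psi_i\in1+x^{-1}{\cal A}$ by $\psi_0=1$ and
$$
\psi_i=\Bigl(1-y\p_x+\frac{y\lambda'_{N+1-i}}{x}\Bigr)\psi_{i-1}\quad(1\leq i\leq N),
\qquad
\psi_{N+j}=\frac{\tau(x;\bt^{(j)}+[y])}{\tau(x;\bt^{(j)})}\quad(0\leq j\leq M).
$$
The two definitions of $\psi_N$ agree by Proposition \ref{data}.
Let $u_i=\p_x\log\psi_i$. Every step has the form $\psi_i=(1+A_i)\psi_{i-1}$, that is,
\begin{equation}\label{step}
u_i=u_{i-1}+\p_x\log(1+A_i).
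\end{equation}
For $i\leq N$ we have $A_i=y(\lambda'_{N+1-i}/x-u_{i-1})$. For $i=N+j$,
equation (\ref{fay}) at $\bt=\bt^{(j-1)}$, $y'=y_j$ gives
$$
A_i=yy_j\,\frac{u_{i-1}(x,y)-u_{i-1}(x,y_j)}{y-y_j}\,.
$$

For $f=\sum f_{kl}\,y^kx^{-l}\in{\cal A}$ let $\|f\|=\sum|f_{kl}|\,w^l$.
This is a formal series in $w$, and we write $\ll$ for the coefficientwise order.
We have $\|fg\|\ll\|f\|\,\|g\|$ and $\|\p_xf\|=w^2\p_w\|f\|$.
The operation $u_{i-1}\mapsto A_i$ for $i=N+j$ sends $y^k$ to
$\sum_{b=1}^ky^{k+1-b}y_j^b$, and $\sum_{b\geq1}|y_j|^b\leq1$.
So for all $i$ we have $\|A_i\|\ll U_{i-1}$, where $U_i=aw+\|u_i\|$ has no constant term.
Now (\ref{step}) gives
\begin{equation}\label{euler}
U_0=aw,\qquad U_i\ll U_{i-1}+\frac{w^2\p_wU_{i-1}}{1-U_{i-1}}\,.
\end{equation}

Let $U(s,w)$ be the series in $w$ determined by
\begin{equation}\label{hodo}
U=w\Bigl(a+\frac{sU}{1-U}\Bigr).
\end{equation}
Its coefficients are polynomials in $s$ with non-negative coefficients, and $U(0,w)=aw$.
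Differentiating the relation $1/w=a/U+s/(1-U)$ in $s$ and in $w$, we obtain
the Hopf equation
$$
\p_sU=\frac{w^2\p_wU}{1-U}\,.
$$
By non-negativity of the coefficients, $U(s,w)+\p_sU(s,w)\ll U(s+1,w)$ for $s\geq0$.
The right hand side of (\ref{euler}) is monotone in $U_{i-1}$. By induction,
$U_i\ll U(i,w)\ll U(N+M,w)$ for all $i$.

Let $s=N+M$ and $w_0=(\sqrt a+\sqrt s)^{-2}$. At $w=w_0$ the number
$U_*=\sqrt a/(\sqrt a+\sqrt s)<1$ solves (\ref{hodo}). The iterates of the right hand
side of (\ref{hodo}), started from $0$, increase coefficientwise to $U(s,w)$, and their
values at $w_0$ never exceed $U_*$. Therefore $U(s,w_0)$ converges. So does the series
$$
\p_x\log\tau(x;\bt^{(M)})=\frac nx+\sum_{j=1}^Mu_{N+j-1}(x,y_j)
$$
for $|x|>1/w_0$. The left hand side is a rational function with a pole at each zero of
$\tau(x;\bt^{(M)})$. Hence there are no zeros with $|x|>1/w_0$.
\QED

Since $\tau$ depends on fewer than $H$ of the times, $H$ Miwa shifts are enough
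to reach any $\bt$.

\begin{theorem}\label{zerofree}
Let $\rho>0$ and $\sum_{k\geq1}|t_k|\rho^k\leq H$. Then all zeros of
$x\mapsto\tau(x;\bt)$ satisfy $|x|\leq32H/\rho$.
\end{theorem}

\Proof Let $E(z)$ be the generating series in (\ref{JT}). We have $|E(z)|\leq e^H$ for
$|z|\leq\rho$, so $|e_k(\bt)|\leq e^H\rho^{-k}$. For $|z|\leq\rho/4$ this gives
$$
\Bigl|\sum_{k>H}e_k(\bt)z^k\Bigr|\leq e^H4^{-H}<e^{-H/4}\leq|E(z)|,
$$
because $e^{5/4}<4$. The truncated series thus has no zeros in this disc, and
$$
\sum_{k=0}^He_k(\bt)z^k=\prod_{j=1}^H(1+y_jz),\qquad |y_j|\leq4/\rho .
$$
This means that $e_k(\bt)=e_k([y_1]+\ldots+[y_H])$ for $k\leq H$.
The equalities survive the shift of $t_1$ by $x$, which multiplies $E(z)$ by $e^{xz}$.
By (\ref{JT}), $\tau(x;\bt)=\tau(x;[y_1]+\ldots+[y_H])$.
Now apply Theorem \ref{miwa} and use
$(\sqrt{\lambda_1'}+\sqrt{\lambda_1+H})^2\leq4H$.
\QED

\begin{remark}
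As polynomials in $x$, the functions (\ref{tau}) are the Wronskian Appell polynomials
of \cite{BHSS}. Theorem \ref{zerofree} bounds the zeros of all of them.
\end{remark}

\section{The $F$-function of a character}

\subsection{Approximate factorization}

We define the $F$-function and its Taylor coefficients by
$$
F(\bt)=\log\tau(1;\bt)=\sum_{|\mu|\geq1}\kappa_\mu\frac{t_\mu}{\aut(\mu)}\,.
$$
By the exponential formula,
\begin{equation}\label{expf}
\Sigma_\mu=\sum_P\prod_{B\in P}\kappa_{\mu_B},
\end{equation}
where $P$ runs over set partitions of the set of parts of $\mu$, and $\mu_B$ consists
of the parts in $B$.

\begin{proposition}\label{Fbound}
In the domain $\sum_k64^kH^{k-1}|t_k|\leq1$ the function $F$ is holomorphic and
$|F|\leq n$. For every $\mu$ with $\ell$ parts,
\begin{equation}\label{kappa}
|\kappa_\mu|\leq n\,\ell^{\ell}\,64^{|\mu|}H^{|\mu|-\ell}.
\end{equation}
\end{proposition}

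\Proof By Theorem \ref{zerofree} with $\rho=64H$, the zeros $x_1,\ldots,x_n$ of
$\tau(x;\bt)$ lie in the disc $|x|\leq\frac12$. Hence $F=\sum_i\log(1-x_i)$ is
holomorphic and $|F|\leq n\log2$. To get (\ref{kappa}), apply the Cauchy inequality on the
torus $64^kH^{k-1}|t_k|=m_k/\ell$ and use $m_k!\leq m_k^{m_k}$.
\QED

\begin{theorem}\label{factor}
Let $\pi_1,\ldots,\pi_r\in S_n$ be non-trivial permutations with disjoint supports of
total size $K$. Then
$$
|{\sf k}_r(\pi_1,\ldots,\pi_r)|\leq\Bigl(\frac Kn\Bigr)^{r-1}
\Bigl(\frac{CH}{n}\Bigr)^{|\pi_1|+\ldots+|\pi_r|},\qquad C=2\cdot10^5 .
$$
\end{theorem}

\Proof We use the connected diagram expansion of Leonov and Shiryaev \cite{LS}.
Let $V$ be the union of the supports. Let $\mu$ list the lengths of the
non-trivial cycles of all the $\pi_i$, and put $\ell=\ell(\mu)$. Then
$\sum_i|\pi_i|=K-\ell$ and $K\geq2\ell$.
Let $\Gamma$ assign to each $v\in V$ a finite, possibly empty, word whose letters are
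elements of $V$ smaller than $v$, and let $|\Gamma|$ be the total length of these words.
For $q\geq K$ we have
\begin{equation}\label{words}
\sum_\Gamma q^{-|\Gamma|}=\prod_{i=0}^{K-1}\Bigl(1-\frac iq\Bigr)^{-1}=\frac{q^K}{(q)_K}\,.
\end{equation}
Together with (\ref{expf}), this gives the absolutely convergent expansion
\begin{equation}\label{pairs}
\chi^\lambda(\pi_1\ldots\pi_r)=\sum_{P,\,\Gamma}n^{-K-|\Gamma|}\prod_{B\in P}\kappa_{\mu_B}.
\end{equation}
A pair $(P,\Gamma)$ defines a graph on $\{1,\ldots,r\}$. In it $i$ and $j$ are joined if
a block of $P$ contains cycles of both $\pi_i$ and $\pi_j$, or if the word at a point
of one of the two supports contains a letter from the other. The summand of (\ref{pairs})
is multiplicative over connected components, and (\ref{pairs}) holds for every
subfamily of the $\pi_i$. Therefore ${\sf k}_r$ is the part of the sum over
pairs with a connected graph.

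For such a pair the number $j=\ell-|P|+|\Gamma|$ is at least $r-1$. Since $K\leq n$, it
follows that $n^{-j}\leq(K/n)^{r-1}K^{-j}$. By (\ref{kappa}), the summand is at most
$64^K(H/n)^{K-\ell}\,n^{-j}\prod_B|B|^{|B|}$ in absolute value. Hence
$$
|{\sf k}_r|\leq\Bigl(\frac Kn\Bigr)^{r-1}64^K\Bigl(\frac Hn\Bigr)^{K-\ell}
\sum_\Gamma K^{-|\Gamma|}\;\sum_PK^{|P|-\ell}\prod_{B\in P}|B|^{|B|}.
$$
By (\ref{words}), the first sum equals $K^K/K!\leq e^K$. In the second sum we use
$b^b\leq e^{b-1}b!\leq4^b(b-1)!$ and count permutations of $\ell$ points by their cycles:
$$
\sum_PK^{|P|-\ell}\prod_{B\in P}(|B|-1)!=\prod_{i=0}^{\ell-1}\Bigl(1+\frac iK\Bigr)
\leq\Bigl(\frac32\Bigr)^{\ell}.
$$
The numerical factor is thus at most $(64e)^K6^\ell$. Since $K\leq2(K-\ell)$ and
$\ell\leq K-\ell$, it is at most $C^{K-\ell}$ for any $C\geq6(64e)^2$.
\QED

\begin{remark}
Since $K^{r-1}\leq(r-1)!\,e^K$, for balanced diagrams this is (\ref{af}) with the
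constant $(r-1)!\,C_1^{|\pi_1|+\ldots+|\pi_r|}$, where $C_1$ depends only on
a bound for $H/\sqrt n$. The case $r=1$ is an upper bound of the kind proved in \cite{T26},
and we claim no novelty for it. The substance of the theorem is its uniformity in $r$.
\end{remark}

\subsection{The genus expansion}

The summand of (\ref{stanley}) is multiplicative over the orbits of the group
generated by $\sigma_1,\sigma_2$. Comparison with (\ref{expf}) shows that, for
$K=|\mu|\leq n$, the coefficient $\kappa_\mu$ is the part of (\ref{stanley})
over transitive pairs. A transitive pair is a bipartite map with $K$ labelled edges,
$\ell(\mu)$ faces and $v$ vertices, where $v$ is the total number of cycles of
$\sigma_1$ and $\sigma_2$. Its genus $g$ is given by $v-K+\ell(\mu)=2-2g$.
For every $\mu$ put
\begin{equation}\label{Fg}
\kappa^{(g)}_\mu=\sum_{\substack{\sigma_1\sigma_2=\pi\\ \text{transitive, genus }g}}
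\!\!(-1)^{|\sigma_1|}N^\lambda(\sigma_1,\sigma_2),\qquad
F^{(g)}(\bt)=\sum_{|\mu|\geq1}\kappa_\mu^{(g)}\frac{t_\mu}{\aut(\mu)}\,.
\end{equation}
Thus $\kappa_\mu=\sum_g\kappa_\mu^{(g)}$ for $|\mu|\leq n$, and
$\p_kF^{(0)}({\bf 0})=R_{k+1}$. We need a standard crude estimate, which is proved
in Appendix A.

\begin{lemma}\label{maps}
There are at most $81^KK^{2g}$ rooted maps of genus $g$ with $K$ edges.
\end{lemma}

\begin{theorem}\label{genus}
In the polydisc $|t_k|\leq400^{-k}H^{1-k}$, $k\geq1$, all the series $F^{(g)}$ converge
absolutely. For $g\geq0$ and $j\geq1$ we have there
$$
|F^{(g)}|\leq C_g\,nH^{-2g},\qquad
\Bigl|F-\sum_{g<j}F^{(g)}\Bigr|\leq C_j\,nH^{-2j},
$$
with constants that do not depend on $\lambda$.
\end{theorem}

\Proof Let $F_K$ and $F_K^{(g)}$ be the sums of the terms with $|\mu|=K$.
Take $\bt$ in the polydisc. By Proposition \ref{Fbound}, the function
$F(\theta t_1,\theta^2t_2,\ldots)$ is holomorphic and bounded by $n$ for $|\theta|\leq2$.
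Hence
\begin{equation}\label{FK}
|F_K|\leq n\,2^{-K}.
\end{equation}

For a transitive pair we have $N^\lambda\leq nH^{v-2}=nH^{K-\ell(\mu)-2g}$: there are
$n$ choices for the two ends of one edge and at most $H$ choices for any other vertex.
Let $M_g(\mu)$ be the number of terms in $\kappa_\mu^{(g)}$. The number of all
transitive pairs of genus $g$ in $S_K$ is
$\sum_{|\mu|=K}K!\,M_g(\mu)/(\aut(\mu)\prod_i\mu_i)$. It also equals $(K-1)!$ times
the number of rooted bipartite maps of this genus. Since $\prod_i\mu_i\leq2^K$,
Lemma \ref{maps} gives $\sum_{|\mu|=K}M_g(\mu)/\aut(\mu)\leq162^KK^{2g}$.
So the absolute values of the terms of $F_K^{(g)}$ add up to at most
\begin{equation}\label{FgK}
n\,2^{-K}(K/H)^{2g}.
\end{equation}
This proves the convergence and the first inequality.

If $K\leq H/2$, then $K\leq n$ and $F_K=\sum_gF_K^{(g)}$, so we can sum (\ref{FgK})
over $g\geq j$. If $K>H/2$, we estimate $F_K$ by (\ref{FK}) and each
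$F_K^{(g)}$ with $g<j$ by (\ref{FgK}). In both cases
$$
\Bigl|F_K-\sum_{g<j}F_K^{(g)}\Bigr|\leq(j+1)\,n\,2^{-K}(2K/H)^{2j}.
$$
Summation over $K$ gives the second inequality.
\QED

The map count alone does not control the terms with $K\gg H$. For them the absence
of zeros, in the form (\ref{FK}), is essential.

\subsection{The dispersionless part in closed form}

We now show that $F^{(0)}$ solves the dispersionless KP hierarchy, and that the flows
move the corners of the diagram by a polynomial change of variable. For a Laurent
series at $p=\infty$ we denote its polynomial part by $(\,\cdot\,)_{\geq0}$ and the
coefficient of $p^{-1}$ by $\res$. If $\zeta(p)=p+O(\bt)$ is a polynomial in $p$ over
$\CC[[\bt]]$, then $\zeta^{-1}(a)=a+O(\bt)$ denotes the formal root of $\zeta(p)=a$.

\begin{theorem}\label{closed}
Let $t_1=0$ and $t_k=0$ for $k>k_0$. There is a unique polynomial $\zeta(p)=p+O(\bt)$
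over $\CC[[\bt]]$ such that
\begin{equation}\label{string}
\zeta(p)=p+\sum_{k=2}^{k_0}kt_k\bigl(\cL(p)^k\bigr)_{\geq0},\qquad
\cL(p)=\frac{\prod_{i=0}^d\bigl(p-\zeta^{-1}(a_i)\bigr)}
{\prod_{i=1}^d\bigl(p-\zeta^{-1}(b_i)\bigr)}\,.
\end{equation}
Moreover, $\cL=p+O(p^{-1})$, and for all $k\geq1$
\begin{equation}\label{dF}
\p_kF^{(0)}(\bt)=-\frac1k\,\res\bigl(\cL(p)^k\,\zeta'(p)\bigr).
\end{equation}
\end{theorem}

\Proof Uniqueness holds because (\ref{string}) determines $\zeta$ order by order in $\bt$.
For existence we use the Riemann-Hilbert method of Takasaki and Takebe \cite{TT}.

Let $1/\hbar$ be a positive integer. Let $\tau_\hbar$ be the function (\ref{tau})
for the diagram obtained from $\lambda$ by replacing each box with a square of side
$1/\hbar$. This dilation multiplies $N^\lambda$ by $\hbar^{-v}$. Hence the coefficient
of $x^{-|\mu|}t_\mu/\aut(\mu)$ in ${\cal F}_\hbar=\hbar^2\log\tau_\hbar(x/\hbar;\bt/\hbar)$
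equals $\sum_g\hbar^{2g}\kappa_\mu^{(g)}$ as soon as $|\mu|\leq n/\hbar^2$.
So, up to an additive constant, ${\cal F}_\hbar$ tends coefficientwise to
$$
{\cal F}=n\log x+\sum_{|\mu|\geq1}\kappa_\mu^{(0)}x^{-|\mu|}\frac{t_\mu}{\aut(\mu)}
$$
as $\hbar\to0$. Put $D(z)=\sum_{k\geq1}z^{-k}\p_k/k$ and, as in \cite{NZ},
$\Delta(z)=(e^{\hbar D(z)}-1)/\hbar$. With $y=1/z$, $y'=1/z'$, equation (\ref{fay}) reads
$$
e^{\Delta(z)\Delta(z'){\cal F}_\hbar}=
1-\frac{\Delta(z)\p_x{\cal F}_\hbar-\Delta(z')\p_x{\cal F}_\hbar}{z-z'}\,.
$$
Each power of $x$ involves finitely many coefficients of ${\cal F}_\hbar$, so we can
pass to the limit:
\begin{equation}\label{dhir}
e^{D(z)D(z'){\cal F}}=\frac{p(z)-p(z')}{z-z'}\,,\qquad p(z)=z-D(z)\p_x{\cal F}.
\end{equation}
Let $S=xz+\sum_kt_kz^k-D(z){\cal F}$, so that $\p_xS=p(z)$. Equation (\ref{dhir}) says that
$$
\log\frac{p(z')-p(z)}{z'}=-\sum_{k\geq1}\frac{(z')^{-k}}{k}\,\p_kS .
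$$
Expanding the left hand side in $1/z'$, we find that $\p_kS=B_k(p(z))$, where $B_k(p)$ is a
polynomial with coefficients in $\CC[x^{\pm1}][[\bt]]$.

From now on only $t_2,\ldots,t_{k_0}$ are non-zero. Let $z=\cL(p)=p+O(p^{-1})$ be
the inverse series to $p(z)$. Consider the derivation $V_k=\p_k-(\p_pB_k)\p_x$ taken
at fixed $z$. Differentiating $\p_kS=B_k(\p_xS)$ in $z$ and in $x$, we get
$V_k(\p_zS)=0$ and $V_kp=\p_xB_k$, the last derivative being taken at fixed $p$.
Thus in the variables $p,x,\bt$ we have
$$
V_k=\p_k-(\p_pB_k)\,\p_x+(\p_xB_k)\,\p_p ,
$$
and $V_k$ annihilates $\cL$ and $\p_zS$. It therefore annihilates the elements
\begin{equation}\label{zeta}
\zeta=z\p_zS=x\cL+\sum_kkt_k\cL^k+\sum_{k\geq1}\p_k{\cal F}\,\cL^{-k},
\qquad X=\varphi(\zeta)/\cL
\end{equation}
of the ring $\CC[x^{\pm1}]((p^{-1}))[[\bt]]$. At $\bt={\bf 0}$ we have
$\p_k{\cal F}=R_{k+1}x^{-k}$, whence $\zeta=xp=xz+\sum_kR_{k+1}(xz)^{-k}$.
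By the definition of free cumulants, $X=x$ there. Both initial values are polynomial in $p$,
and the operators $V_k-\p_k$ preserve polynomiality in $p$. By induction on the order in
$\bt$, both $\zeta$ and $X$ belong to $\CC[x^{\pm1}][p][[\bt]]$.

Now put $x=1$. Taking the polynomial part of $\zeta$ in (\ref{zeta}), we get the
first equation in (\ref{string}). Let $\tilde\cL$ be the right hand side of the second one.
Each ratio $(\zeta(p)-a)/(p-\zeta^{-1}(a))$ is a unit of $\CC[p][[\bt]]$. Hence
$\varphi(\zeta)/\tilde\cL$ is a unit of this ring, and so is $X=\varphi(\zeta)/\cL$.
Thus $\cL/\tilde\cL$ lies in $\CC[p][[\bt]]$. It is also of the form
$1+O(p^{-1})$, so it equals $1$. Finally, (\ref{zeta}) gives
$\p_kF^{(0)}=\res(\zeta\,\cL^{k-1}\cL')$, and integration by parts gives (\ref{dF}).
\QED

At $\bt={\bf 0}$ formula (\ref{dF}) is the familiar expression
$R_{k+1}=-\frac1k\res\varphi^k$. As an example, let $\lambda$ be a rectangle,
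$\gamma=\lambda_1-\lambda_1'$, and let $t_2=t$ be the only non-zero time.
Then $\cL=p-\nu/(p-\beta)$ and $\zeta=p+2t(p^2-2\nu)$. The quantities
$\beta=\gamma+O(t)$ and $\nu=n+O(t)$ are found from
$$
\beta+2t(\beta^2-2\nu)=\gamma,\qquad(\beta^2+4\nu)(1+2t\beta)^2=H^2,
$$
and (\ref{dF}) becomes
\begin{equation}\label{rect}
\p_2F^{(0)}=\nu\beta+2t\nu(2\beta^2-\nu)=n\gamma+(2n^2-4n\gamma^2)\,t+O(t^2).
\end{equation}

\section{Asymptotic formula for the characters}

\subsection{Extraction of coefficients}

The characters are Taylor coefficients of $e^F$. To extract them we use a version of
the saddle point method in which the orders $m_k$ need not be large.

\begin{proposition}\label{saddle}
Fix a finite set $J$ and numbers $A,\delta>0$. There is $c>0$ with the following property.
Let $G_0,G_1,G_2$ be functions of $T=(T_k)_{k\in J}$, holomorphic and bounded by $A$ in
the unit polydisc. Suppose that $G_0$ has real Taylor coefficients and that
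$|\p_kG_0(0)|\geq\delta$ for all $k\in J$. Let $m_k$ be positive integers with
$m=\sum_km_k\leq cn$. Then the equations
$$
nT_k\,\p_kG_0(T)=m_k,\qquad k\in J,
$$
have a unique solution $T^*$ with $|T_k^*|\leq2m_k/(n|\p_kG_0(0)|)$. It is real, and
$$
\prod_k\p_k^{m_k}\;e^{nG_0+G_1+G_2/n}\Big|_{T=0}=
\prod_k\bigl(n\p_kG_0(T^*)\bigr)^{m_k}\,
\frac{e^{nG_0(T^*)+G_1(T^*)-m}}{\sqrt{\det(1+Q)}}\,\bigl(1+O(n^{-1/2})\bigr),
$$
where $Q_{kl}=nT_k^*T_l^*\,\p_k\p_lG_0(T^*)/\sqrt{m_km_l}=O(m/n)$.
The implied constants depend only on $J,A,\delta$.
\end{proposition}

\noindent
The proof is given in Appendix B.

\subsection{The leading term}

\begin{theorem}\label{main}
For any $k_0\geq2$ and $\delta>0$ there is $c>0$ with the following property.
Let $\lambda$ be a Young diagram with $n$ boxes, and let $J\subset\{2,\ldots,k_0\}$ be a
non-empty set such that
\begin{equation}\label{nondeg}
|R_{k+1}|\geq\delta\,nH^{k-1},\qquad k\in J.
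\end{equation}
Let $\pi\in S_n$ have $m_k\geq1$ cycles of length $k$ for each $k\in J$ and no other
non-trivial cycles. Put $m=\sum m_k$, $K=\sum km_k$, and assume that $m\leq cn$.
Set $t_k=0$ for $k\notin J$. Then the equations
$$
t_k\,\p_kF^{(0)}(\bt)=m_k,\qquad k\in J,
$$
have a unique solution with $|t_k|\leq2m_k/|R_{k+1}|$. It is real, and
\begin{equation}\label{formula}
\chi^\lambda(\pi)=\frac{1}{(n)_K}\prod_{k\in J}\bigl(\p_kF^{(0)}\bigr)^{m_k}\,
\frac{\exp\bigl(F^{(0)}+F^{(1)}-m\bigr)}{\sqrt{\det(1+Q)}}\,
\bigl(1+O(n^{-1/2})\bigr),
\end{equation}
where $Q_{kl}=t_kt_l\,\p_k\p_lF^{(0)}/\sqrt{m_km_l}$ and all functions are evaluated at this
solution. The implied constant depends only on $k_0$ and $\delta$.
\end{theorem}

\Proof Use the variables $T_k=400^kH^{k-1}t_k$, $k\in J$, and put
$$
G_0=F^{(0)}/n,\qquad G_1=F^{(1)},\qquad G_2=n\bigl(F-F^{(0)}-F^{(1)}\bigr).
$$
Since $H^2\geq4n$, Theorem \ref{genus} shows that these functions are bounded by an absolute
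constant in the unit polydisc. The coefficients of $G_0$ are real, and (\ref{nondeg}) gives
$|\p G_0/\p T_k|\geq\delta\,400^{-k_0}$ at the origin. By (\ref{tau}),
$(n)_K\,\chi^\lambda(\pi)=\prod_k\p_k^{m_k}e^F|_{\bt={\bf 0}}$.
Proposition \ref{saddle}, rewritten in the variables $t_k$, is the assertion.
\QED

In (\ref{formula}), $F^{(0)}$ is given by Theorem \ref{closed} and $F^{(1)}$ by the
convergent series (\ref{Fg}). At the saddle point $F^{(1)}=O(m/H^2)$, so this term
matters only for balanced diagrams and $m$ of order $n$.

\begin{corollary}\label{threshold}
Under the assumptions of Theorem \ref{main}, with $c$ small enough,
\begin{equation}\label{second}
\chi^\lambda(\pi)=\prod_{k\in J}\Bigl(\frac{R_{k+1}}{n^k}\Bigr)^{m_k}
\exp\Bigl(\frac12\sum_{k,l\in J}\omega_{kl}m_km_l+
O\Bigl(\frac{m^3}{n^2}+\frac1{\sqrt n}\Bigr)\Bigr),
\end{equation}
where the error term is real and
$$
\omega_{kl}=\frac{\p_k\p_lF^{(0)}({\bf 0})}{R_{k+1}R_{l+1}}+\frac{kl}{n}=O(1/n).
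$$
In particular, $\chi^\lambda(\pi)$ is non-zero and has the sign of $\prod_kR_{k+1}^{m_k}$.
The ratio of the two sides of (\ref{biane}) tends to $1$ if $m=o(\sqrt n)$.
\end{corollary}

\Proof Since $1\leq m\leq cn$, we have $n\geq1/c$. So for small $c$ the last factor in
(\ref{formula}), which is real, is at least $\frac12$.
By the Cauchy estimates for $G_0$, the saddle point is
$t_k=(m_k/R_{k+1})(1+O(m/n))$. Put
$$
q=\sum_{k,l}\frac{\p_k\p_lF^{(0)}({\bf 0})}{R_{k+1}R_{l+1}}\,m_km_l .
$$
Using Taylor's formula and $m=\sum_kt_k\p_kF^{(0)}$, we find
$$
\sum_km_k\log\frac{\p_kF^{(0)}}{R_{k+1}}=q+O(m^3/n^2),\qquad
F^{(0)}-m=-\frac q2+O(m^3/n^2).
$$
Both $F^{(1)}$ and $\log\det(1+Q)$ are $O(m/n)$. For $K\leq n/2$ we also have
$$
\log\frac{n^K}{(n)_K}=\frac{K^2}{2n}+O\Bigl(\frac{m^3}{n^2}+\frac mn\Bigr).
$$
Adding these up and using $m/n\leq m^3/n^2+n^{-1/2}$, we get (\ref{second}).
\QED

\begin{remark}
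The threshold $\sqrt n$ is exact. For a rectangle, (\ref{rect}) gives
$\omega_{22}=2/\gamma^2$. If $\lambda_1=2\lambda_1'$ and $\pi$ is a product of $m\leq cn$
disjoint transpositions, then
$$
\chi^\lambda(\pi)=(2n)^{-m/2}\exp\Bigl(\frac{2m^2}{n}+
O\Bigl(\frac{m^3}{n^2}+\frac1{\sqrt n}\Bigr)\Bigr),
$$
whereas the right hand side of (\ref{biane}) is $(2n)^{-m/2}$.
This confirms the expectation of \cite{RS}.
\end{remark}

\begin{remark}
Let $\pi,\pi'$ have disjoint supports and cycle numbers $m_k,m_k'=O(\sqrt n)$, and let
$\pi\pi'$ satisfy the assumptions of Theorem \ref{main}. Then (\ref{second}) gives
$$
{\sf k}_2(\pi,\pi')=\chi^\lambda(\pi)\chi^\lambda(\pi')
\Bigl(\exp\Bigl(\sum_{k,l}\omega_{kl}m_km'_l\Bigr)-1+O(n^{-1/2})\Bigr).
$$
On this scale the covariance is in general as large as the product of the characters.
\end{remark}

\section*{Appendix A: Proof of Lemma \ref{maps}}
\addcontentsline{toc}{section}{Appendix A: Proof of Lemma \ref{maps}}

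We use the classical encoding of maps by contour words. Take a rooted map of genus $g$ with
$K$ edges. Delete, one at a time, edges that separate two different faces, until one
face is left. The result is a one-face map of genus $g$ with $K'\leq K$ edges, and the
deleted edges are non-crossing chords in its face. Walk around this face from the root
corner and record one of three symbols at each step: a side of an edge, the first end of a
chord, or the second end of a chord. This word has length $2K$. Together with the rooted
one-face map, it determines the original map.

Next choose a spanning tree of the one-face map. By Euler's formula, exactly $2g$ edges lie
outside the tree. A walk around the tree gives a word of length $2K'$ in three symbols:
a step away from the root, a step towards the root, or a half-edge outside the tree.
This word and the pairing of the $4g$ half-edges determine the one-face map.
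The number of pairings is $(4g-1)!!\leq(2g)^{2g}\leq K^{2g}$. The number $K'$ is determined
by the first word, so there are at most $9^K\cdot9^K\cdot K^{2g}$ maps.
\QED

\section*{Appendix B: Proof of Proposition \ref{saddle}}
\addcontentsline{toc}{section}{Appendix B: Proof of Proposition \ref{saddle}}
\def\theequation{B\arabic{equation}}
\setcounter{equation}{0}

All constants below depend only on $J,A,\delta$. Put $\alpha_k=m_k/n\leq c$.
By the Cauchy estimates, the derivatives of the $G_i$ up to the third order are bounded
in the polydisc of radius $\frac12$. The Jacobian matrix of the map
$T\mapsto(T_k\p_kG_0)_k$ at the origin is diagonal, with entries at least $\delta$ in absolute
value. For small $c$ the inverse function theorem gives a solution $T^*=O(m/n)$,
which is unique in a fixed neighbourhood of the origin and is therefore real.
We may assume that $|\p_kG_0(T^*)|\geq\frac12|\p_kG_0(0)|$. This gives the stated bound for
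$T_k^*$. In particular,
\begin{equation}\label{Qsmall}
0<|T_k^*|\leq2\alpha_k/\delta,\qquad Q_{kl}=O(\sqrt{\alpha_k\alpha_l}).
\end{equation}

We apply the Cauchy formula on the torus $T_k=T_k^*e^{i\theta_k}$, $|\theta_k|\leq\pi$. Put
$$
v_k=\sqrt{m_k}\,(e^{i\theta_k}-1),\qquad
d\nu=\prod_k\frac{m_k!\,e^{m_k}}{m_k^{m_k}}\,
e^{m_k(e^{i\theta_k}-1-i\theta_k)}\,\frac{d\theta_k}{2\pi}\,.
$$
The complex measure $\nu$ has total mass $1$. We have
$m_k(\cos\theta_k-1)=-|v_k|^2/2$ and $|v_k|\geq\frac2\pi\sqrt{m_k}\,|\theta_k|$. Also
$m_k!\,e^{m_k}/m_k^{m_k}\leq e\sqrt{m_k}$. Hence, uniformly in the $m_k$,
\begin{equation}\label{moment}
\int(1+|v|^3)\,e^{|v|^2/4}\,|d\nu|=O(1).
\end{equation}
Since $m_k/T_k^*=n\p_kG_0(T^*)$, the derivative in question equals
$$
\prod_k\bigl(n\p_kG_0(T^*)\bigr)^{m_k}\,e^{nG_0(T^*)+G_1(T^*)-m}\int e^{\Psi}d\nu ,
$$
where
$$
\Psi=n\Bigl(G_0(T)-G_0(T^*)-\sum_k\p_kG_0(T^*)(T_k-T_k^*)\Bigr)
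+G_1(T)-G_1(T^*)+\frac{G_2(T)}{n}\,.
$$
By (\ref{Qsmall}), $T_k-T_k^*=T_k^*v_k/\sqrt{m_k}=O(\sqrt{\alpha_k/n}\,|v_k|)$.
Write $(\cdot,\cdot)$ for the standard bilinear form. Taylor's formula gives
$$
\Psi=\tfrac12(v,Qv)+O\bigl(n^{-1/2}(1+|v|^3)\bigr),\qquad \Psi=O(1+c|v|^2).
$$
For small $c$ both $|\Psi|$ and $\frac12|(v,Qv)|$ are at most $|v|^2/4+O(1)$. By
(\ref{moment}),
$$
\int e^\Psi d\nu=I(1)+O(n^{-1/2}),\qquad\mbox{where}\quad
I(s)=\int e^{s(v,Qv)/2}\,d\nu .
$$

We compute $I(1)$ by integration by parts, as in Stein's method \cite{Stein}.
Since $dv_k/d\theta_k=i(\sqrt{m_k}+v_k)$, every entire function $f(v)$ satisfies
$$
\int v_kf\,d\nu=-\int\Bigl(1+\frac{v_k}{\sqrt{m_k}}\Bigr)\frac{\p f}{\p v_k}\,d\nu .
$$
For $0\leq s\leq1$ put $W=Q(1+sQ)^{-1}$. Take $f=(Wv)_k\,e^{s(v,Qv)/2}$ and sum over $k$.
As $W$ is symmetric and $W(1+sQ)=Q$, the result is
$$
2I'(s)=-I(s)\operatorname{tr}W-\sum_k\frac1{\sqrt{m_k}}
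\int v_k\bigl(W_{kk}+s(Wv)_k(Qv)_k\bigr)e^{s(v,Qv)/2}\,d\nu .
$$
By (\ref{Qsmall}), the $k$th row of $W$ is $O(\sqrt{\alpha_k})$. Since
$\sqrt{\alpha_k/m_k}=n^{-1/2}$, the last sum is $O(n^{-1/2})$ by (\ref{moment}).
Finally, $\operatorname{tr}W=\p_s\log\det(1+sQ)$ and $I(0)=1$. Therefore
$$
I(1)=\det(1+Q)^{-1/2}+O(n^{-1/2}).
$$
The determinant is close to $1$, so this proves the proposition.
\QED

\end{document}
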